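\documentclass[twocolumn,prl,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\aln}[1]{\begin{align}#1\end{align}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Heisenberg scaling for a spatial cat state of a massive pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to prepare a spatial cat state of a suspended mirror shared by two optical cavities.
The adiabatic double-well method proposed for this system fails because the outgoing light reveals the position of the mirror.
We instead interfere the two outputs, inject squeezed vacuum and count photons, which measures the displacement of the mirror but not its sign.
We prove that a fixed train of pulses with $N$ counted photons gives a cat state of size $|\alpha|^2\propto N^2$, without postselection and with mean fidelity as close to one as desired.
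Earlier near-deterministic preparation from Gaussian inputs gave $|\alpha|^2\simeq N$.
For an optical loss $\epsilon\to0$ the size grows as $\epsilon^{-2}$, and we prove that no measurement on a Gaussian state can improve this exponent.
For a 1 mg mirror, we estimate that a single pulse with 6 dB of squeezing and 1\% loss can give a separation of 50 fm, a size of 90 and a visibility of 0.4.
This takes about 5 ms, needs no ground-state cooling, and requires a heating rate of one phonon per 100 s.
\end{abstract}

\maketitle

{\it Introduction}.---
A massive object in a superposition of two positions could serve to test whether gravity is quantum \cite{Bose,Marletto}.
Cat states have been made in a 16 $\mu$g acoustic mode \cite{Bild}, and optomechanical routes include a measurement of the squared position \cite{RomeroIsart}, non-Gaussian input light \cite{Khalili,Hoff} and photon counting \cite{Ringbauer,Shomroni}.
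For a milligram pendulum, Iso, Li, Matsumoto and Sakai \cite{Iso} proposed to deform an optical potential slowly into a double well.
Their estimate gives a separation of 47 fm in about one second.
As we show below, it omits the dominant source of decoherence.

Photon counting can avoid this decoherence, but one uncounted photon flips the parity of the cat.
The central question is then how large a cat can be made with $N$ counted photons.
We measure the size by $K=|\alpha|^2$, where the cat equals $|\alpha\rangle\pm|{-\alpha}\rangle$ up to a Gaussian unitary.
The standard counting schemes give $K\simeq N$ \cite{Song,Takase}, and Yung {\it et al.} \cite{Yung} recently reached this size almost deterministically by repeating a nondemolition coupling.
Optimizing the Gaussian state saves photons \cite{Hanamura}.
For a postselected count, Korolev {\it et al.} \cite{Korolev} found the numerical fit $\sqrt K\approx0.40+0.78N^{0.73}$ at fidelity 0.99.
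The deterministic schemes of Ref.~\cite{Winnel} rely on large input states of definite parity, such as Fock states.

In this letter, we prove that $K\propto N^2$ is attainable without postselection, using only squeezed vacuum and the linearized coupling.
We also prove a bound which shows that the exponent is optimal.
The idea is to regard the preparation as an estimation of the distance of the mirror from the center, and to carry out this estimation at the Heisenberg limit.
The result is asymptotic, and our proof gives a very small prefactor.
We therefore also solve the case of one pulse exactly, including loss and thermal noise, and apply it to the mirror of Ref.~\cite{Iso}.

\vspace{1mm}
{\it Experimental setup and Hamiltonian}.---
As in Ref.~\cite{Iso}, a mirror of mass $m$ separates two identical cavities of linewidth $\kappa$.
In the frame of the laser, and without the drive terms,
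\aln{
\frac{H}{\hbar}=\frac{\Omega}{2}(p^2+q^2)+\Delta(n_L+n_R)+gq\,(n_L-n_R),
}
where $n_i=a_i^\dag a_i$, $[q,p]=i$, and $q$ is in units of $\sqrt{\hbar/m\Omega}$.
Our target is
\aln{
\psi_{\rm cat}\propto e^{-(q-d/2)^2/4w^2}\pm e^{-(q+d/2)^2/4w^2},
\label{eq:cat}
}
which has separation $d$ and size $K=d^2/16w^2$.
Fidelity always means the squared overlap $\langle\psi_{\rm cat}|\rho|\psi_{\rm cat}\rangle$.

We join the two cavity ports on a balanced beam splitter and set $\Delta=0$.
The bright and dark ports couple to $a_\pm=(a_L\pm a_R)/\sqrt2$, and the interaction is $gq(a_+^\dag a_-+a_-^\dag a_+)$.
A pump of photon flux $\Phi(t)$ enters the bright port.
If it varies slowly compared with $\kappa$ and $g|q|\ll\kappa$, then $a_+\simeq2\sqrt{\Phi/\kappa}$ and $a_-\simeq2a_{\rm in}/\sqrt\kappa$, where $a_{\rm in}$ is the input field at the dark port.
A pulse of $N_p$ pump photons, during which the mirror hardly moves, thus acts as \cite{Vanner}
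\aln{
U=e^{i\mu qX},\qquad \mu=\frac{4g}{\kappa}\sqrt{2N_p}.
\label{eq:U}
}
Here $X$ and $Y$, with $[X,Y]=i$, are the quadratures of the dark-port mode that has the shape of the pump, with a suitable choice of sign.
Any $\mu$ can be reached, however small $g/\kappa$ is.
Our construction is carried out within this pulsed model.

We prepare the dark-port mode in the squeezed vacuum $\phi_S(Y)=(S/\pi)^{1/4}e^{-SY^2/2}$ and count its photons after the pulse.
Since $U$ shifts $Y$ by $\mu q$, a count $k$ multiplies the wave function of the mirror by $f_k(\sqrt S\mu q)$, where
\aln{
f_k(u)=\int dY\,h_k(Y)\,\phi_S(Y-u/\sqrt S)
}
and $h_k$ is a Hermite function.
The function $f_k$ is real and has parity $(-1)^k$, so the count says nothing about the sign of $q$.
Completeness of the $h_k$ gives $\sum_kf_k(u)f_k(u')=e^{-(u-u')^2/4}$.
Hence, for all $u$ and $S$,
\aln{
\sum_kf_kf_k'=0,\quad \sum_kf_k'^2=\frac12,\quad \sum_kf_k''^2=\frac34 .
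\label{eq:sums}
}
At fixed $q$ the mean count is $\nu+(S+S^{-1}-2)/4$, with $\nu=\mu^2q^2/2$.
We describe optical loss by a transmission $\eta=1-\epsilon$ in front of the counter, and write $r=\epsilon/\eta$.

\vspace{1mm}
{\it Decoherence in the double well}.---
Let us first see why the outputs must be combined.
In Ref.~\cite{Iso} each cavity is driven with amplitude $F$ and its output is discarded.
The double well appears when the photon number $n=F^2/(\Delta^2+\kappa^2/4)$ exceeds $n_c=(\Delta^2+\kappa^2/4)\Omega/4g^2\Delta$.
For a mirror at $q$, the cavities emit coherent beams of amplitude $\sqrt\kappa\,\alpha_{L,R}(q)$, where $\alpha_{L,R}=F/[\kappa/2+i(\Delta\pm gq)]$.
The coherence between $q=\pm d/2$ is multiplied by the overlap of these beams.
For $gd\ll\kappa$ it decays at the rate
\aln{
\Gamma=\frac\kappa2\sum_{i=L,R}\left|\alpha_i(\tfrac d2)-\alpha_i(-\tfrac d2)\right|^2
\simeq\frac{n}{n_c}\frac{\kappa}{4\Delta}\,\Omega d^2 .
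\label{eq:Gamma}
}
A continuous splitting of the well requires $\Delta\le\kappa/2$ \cite{Iso}, so that $\Gamma\ge\Omega d^2/2$.
No coherence at $d\gg1$ survives a ramp longer than $1/\Omega$.

The example of Ref.~\cite{Iso} has $\Omega/2\pi=80$ Hz, $\kappa/\Delta=10^3$ and $d=73\sqrt2\simeq103$.
Equation (\ref{eq:Gamma}) then gives $\Gamma\sim10^9$ s$^{-1}$.
The optical rate used there, $4\Omega^2/\kappa\simeq1.6$ s$^{-1}$, is a damping rate and does not include the diffusion caused by shot noise.
That the leaking light collapses the superposition in this geometry was noted qualitatively in Ref.~\cite{Mumford}.

\vspace{1mm}
{\it Construction of a cat state}.---
Let the mirror start in a centered pure Gaussian state $\psi$ with $\langle q^2\rangle=\sigma^2$.
We take $\psi$ real, since a phase quadratic in $q$ commutes with all pulses and is carried over to the cat.
Our main result is the following.
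For every $\delta>0$ there are constants $c>0$ and $N_0$ with this property.
For every $N\ge N_0$ there is a fixed train of pulses, sending at most $N$ photons on average out of the dark port, for which each record of counts specifies a state (\ref{eq:cat}) with
\aln{
K\ge cN^2,\qquad \text{mean fidelity}\ \ge1-\delta-\epsilon N .
\label{eq:main}
}
The mean is over all records.
Choosing $N=\delta/\epsilon$ gives $K\propto\epsilon^{-2}$ at mean fidelity $1-2\delta$.

The rough magnitude of a count is not enough for this.
The variance of the count is $\nu/S+(S-S^{-1})^2/8$, whose minimum over $S$ leads only to $K\sim\nu^{4/3}$.
For stronger squeezing, the information on $|q|$ lies in the oscillations of the photon distribution \cite{Schleich}.
Counting with squeezed vacuum is known to reach the Heisenberg limit in phase estimation \cite{Pezze}, and we remove the ambiguity of the oscillations by a ladder of sensitivities, as in Ref.~\cite{Higgins}.
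Here we need more than a small error.
The estimate must be nearly efficient, uniformly in $S$, because this is what forces the two branches to be Gaussian.

We set $\sigma=1$ by rescaling $q$ and $p$, and first take $\epsilon=0$.
Fix a large integer $\lambda$, put $M=\lambda^9$, and let $J\ge1$.
The train consists of stages $j=0,\dots,J$.
Stage 0 is one pulse with $S=1$ and $\mu_0^2=2(J+1)M$.
Stage $j\ge1$ has $M_j$ pulses with
\aln{
S_j=\lambda^j,\quad \mu=\xi\sqrt{S_j},\quad M_j=(J-j+1)M .
}
The numbers $\xi$ are drawn in advance, independently and uniformly from $[0,1]$.
All $O(\cdot)$ terms below refer to large $\lambda$ and are uniform in $J$.
For every choice of the $\xi$, the mean photon number is at most
\aln{
(J+1)M+\frac34\sum_{j=1}^JM_jS_j\le MS_J .
\label{eq:photons}
}

For the moment, replace $\psi$ by a normalized $\psi_0$, obtained by multiplying it by a function that rises linearly from 0 at $|q|\le2/\lambda$ to 1 at $|q|\ge3/\lambda$.
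Then $\|\psi-\psi_0\|^2=O(1/\lambda)$ and $\|\psi_0'\|^2=O(\lambda)$.
The unnormalized final state for the record $\bm k$ is
\aln{
\Psi_{\bm k}(q)=\psi_0(q)\prod_{\rm pulses}f_k(\sqrt S\mu q).
}
Its square is a joint probability distribution of $q$ and $\bm k$, in which the counts are independent at fixed $q$.
We write $\E$ for the average over $q$, $\bm k$ and the $\xi$.
We now construct successive estimates $x_j$ of $x=|q|$.
They only label the final state, and no feedback is involved.

At stage 0 the count is Poissonian with mean $\bar k=\mu_0^2x^2/2$, and we take $x_0=\max(\sqrt{2k}/\mu_0,\,2/\lambda)$.
The Chernoff bound, together with $k\ln(k/\bar k)-k+\bar k\ge(\sqrt k-\sqrt{\bar k})^2$, gives
\aln{
\Pr(|x_0-x|>z)\le2e^{-\mu_0^2z^2/2}.
\label{eq:pilot}
}

At stage $j\ge1$, each pair $(\xi,k)$ has the distribution $G(S_jx)^2$, where $G(y)=f_k(\xi y)$.
We use the inner product $\sum_k\int_0^1d\xi$.
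From Eq.\,(\ref{eq:sums}), $\|G\|=1$, $\|G'\|^2=1/6$ and $\|G''\|^2=3/20$.
At the point $y=S_jx_{j-1}$, define the truncated score
\aln{
T(\xi,k)=\begin{cases}G'/G,& 0<|G'|\le\lambda|G|,\\ 0,&\text{otherwise},\end{cases}
}
and let $A=\|TG\|^2=\langle TG,G'\rangle$.
The key fact is that the truncation costs little information, whatever the squeezing:
\aln{
0\le\frac16-A<\frac2\lambda\qquad(y\ge1).
\label{eq:key}
}
To show this, let $W_k$ be $f_kf_k'$ clipped to the interval $[-f_k'^2/\lambda,f_k'^2/\lambda]$.
It is locally Lipschitz, and $W_k(0)=0$ by parity.
Let $\theta_k(u)$ be 1 where $|f_k'|>\lambda|f_k|$ and 0 elsewhere.
Where $\theta_k=1$, we have $W_k'=f_k'^2+f_kf_k''$ and $|f_kf_k''|\le|f_k'f_k''|/\lambda$.
Almost everywhere else, $|W_k'|\le2|f_k'f_k''|/\lambda$.
Thus $\theta_kf_k'^2\le W_k'+2|f_k'f_k''|/\lambda$.
Using $\xi\le1$, Eq.\,(\ref{eq:sums}) and the Cauchy--Schwarz inequality, we find
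\aln{
\frac16-A\le\frac1y\int_0^y\!du\sum_k\theta_kf_k'^2
\le\frac1\lambda\Big(\frac1{2y}+\sqrt{\frac32}\Big),\nonumber
}
which proves Eq.\,(\ref{eq:key}).
In particular, $A\ge1/7$ for large $\lambda$.

Put $b_j=\lambda^{-j-4}$, and say that stage $j$ succeeds if $|x_j-x|\le b_j$.
The offset $h=S_j(x-x_{j-1})$ obeys $|h|\le\lambda^{-3}$ if stage $j-1$ has succeeded.
The mean of $T$ is $\Theta(h)=\langle G(y+h),TG(y+h)\rangle$, and
\aln{
\Theta'(0)=2A,\qquad|\Theta''|\le2\lambda\Big(\frac16+\sqrt{\frac3{20}}\Big).
}
With $\overline T$ the average of $T$ over the $M_j$ pulses, we use the one-step estimator \cite{vdV}
\aln{
\hat h=\frac{\overline T-\Theta(0)}{2A}.
}
We obtain $x_j$ by clipping $\hat h$ to $[-\lambda^{-3},\lambda^{-3}]$, dividing by $S_j$ and adding $x_{j-1}$.
In every run, therefore, $|x_j-x_{j-1}|\le b_{j-1}$ and $x_j\ge1/\lambda$, which ensures $y\ge1$.

Suppose that $|h|\le\lambda^{-3}$, so that the clipping cannot increase the error.
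By Taylor's theorem the bias of $\hat h$ is at most $2\lambda h^2\le2\lambda^{-5}$.
The root mean square of $T$ is $\|TG(y+h)\|\le\sqrt A+\lambda^{-2}$.
The mean squared error of $\hat h$ at the last stage is then at most
\aln{
\frac{(\sqrt A+\lambda^{-2})^2}{4A^2M}+\frac4{\lambda^{10}}=\frac3{2M}\,[1+O(1/\lambda)].
\label{eq:last}
}
A failure at stage $j$ requires $|\overline T-\Theta(h)|>z$ with $z=\lambda^{-4}/7$.
By Bernstein's inequality \cite{BLM}, its probability is at most
\aln{
2\exp\Big[\frac{-M_jz^2}{2\,{\rm Var}\,T+4\lambda z/3}\Big]\le2e^{-(J-j+1)\lambda/20}.
\label{eq:fail}
}

Now define $w^2=3/(2MS_J^2)$.
If the first failure occurs at stage $j$, with $1\le j<J$, then $(x_J-x)^2\le9b_{j-1}^2=6\lambda^{2(J-j)+3}w^2$.
If it occurs at stage 0, then $|x_J-x|\le3|x_0-x|$.
By Eqs.\,(\ref{eq:fail}) and (\ref{eq:pilot}), these events contribute to $\E(x_J-x)^2/w^2$ at most
\aln{
12\sum_{i\ge1}\lambda^{2i+3}e^{-(i+1)\lambda/20}+24\lambda^{2J+1}e^{-(J+1)\lambda},\nonumber
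}
which is $O(1/\lambda)$.
Equation (\ref{eq:last}) covers all other runs, so
\aln{
\E\,(|q|-x_J)^2\le w^2[1+O(1/\lambda)].
\label{eq:q2}
}

The momentum spread is simpler.
In $\sum_{\bm k}\|\Psi_{\bm k}'\|^2$ the cross terms vanish by Eq.\,(\ref{eq:sums}), and each pulse adds $S\mu^2/2$.
Hence
\aln{
\E\langle p^2\rangle&=\|\psi_0'\|^2+(J+1)M+\frac16\sum_{j=1}^JM_jS_j^2\nonumber\\
&=\frac{1+O(\lambda^{-2})}{4w^2}.
\label{eq:p2}
}

Equations (\ref{eq:q2}) and (\ref{eq:p2}) almost saturate the uncertainty relation for each branch.
The state $\Psi_{\bm k}$ has the parity of the total count and vanishes near $q=0$.
Let $\chi$ be its normalized restriction to $q>0$.
The operator
\aln{
\hat n=\frac{(q-x_J)^2}{4w^2}+w^2p^2-\frac12
}
has eigenvalues $0,1,2,\dots$, and $\E\langle\chi|\hat n|\chi\rangle=O(1/\lambda)$.
The weight of $\chi$ on the Gaussian ground state of $\hat n$ is at least $1-\langle\chi|\hat n|\chi\rangle$.
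Up to Gaussian tails of order $e^{-K}$, this weight is the fidelity with the cat (\ref{eq:cat}) of the same parity and $d=2x_J$.
Its size is
\aln{
K=\frac{x_J^2}{4w^2}\ge\frac{(MS_J)^2}{6\lambda^{11}} .
\label{eq:K}
}
The mean infidelity is therefore $O(1/\lambda)$.

It remains to restore $\psi$ and the loss.
As a function of the initial state, the mean infidelity is $\|Z^{1/2}\psi\|^2$ for an operator $0\le Z\le1$.
Its square root changes by at most $\|\psi-\psi_0\|$, so it stays $O(1/\lambda)$.
We choose $\lambda$ to make it smaller than $\delta$, and fix a list of $\xi$ that does at least as well as the average.
For $N\ge N_0=\lambda^{10}$ we take the largest $J$ with $MS_J\le N$.
Equations (\ref{eq:photons}) and (\ref{eq:K}) then give $c=1/(6\lambda^{13})$.
Finally, loss in front of the counter deletes each count with probability $\epsilon$, so it changes the record with probability at most $\epsilon N$.
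This proves Eq.\,(\ref{eq:main}).

A loss $\epsilon$ in the injected light does not alter the scaling either.
The overlap of the input with its lossless version, with the loss modes included, is at least $1-\epsilon N$.
The square root of the mean infidelity thus grows by at most $\sqrt{2\epsilon N}$.

\vspace{1mm}
{\it Limit set by optical loss}.---
Consider any scheme in which the mirror and any number of optical modes reach a joint Gaussian state.
This includes every linearized optomechanical system with Gaussian inputs and a predetermined drive.
Each optical mode suffers a loss $\epsilon\le1/2$, and then an arbitrary joint measurement is made on the light.
Suppose that, with probability $P$, the mirror is left with fidelity at least 0.9 to a cat of size at least $K\ge9$, up to a Gaussian unitary that may depend on the outcome.
We show that
\aln{
P\sqrt K\le\frac{8}{\pi}\,\frac{1-\epsilon}{\epsilon}.
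\label{eq:bound}
}
Our tools are the conditional Fisher information \cite{Yadin} and the Schur complement familiar from Gaussian steering \cite{Kogias}.

Let $\I$ be the $2\times2$ quantum Fisher information matrix for displacements $\bm s=(s_q,s_p)$ of the mirror.
Its determinant is invariant under Gaussian unitaries.
We use three standard facts \cite{BC,Petz,Monras}.
The Fisher information does not increase under a quantum channel.
For displacements of a Gaussian state it is the inverse covariance matrix.
The Bures angle, which is a metric, between a state and its displacement by $\bm s$ is at most $\frac12\sqrt{\bm s^T\I\bm s}$.

We first bound $\det\I$ from below for a successful outcome.
The overlap of the state (\ref{eq:cat}) with its displacement is
\aln{
e^{-w^2s_p^2/2}\,\frac{2\gamma(s_q)\cos\frac{s_pd}2\pm\gamma(s_q-d)\pm\gamma(s_q+d)}{2(1\pm e^{-2K})},\nonumber
}
where $\gamma(s)=e^{-s^2/8w^2}$.
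For $K\ge9$ its modulus is below 0.14 on the boundary of the rectangle $|s_q|\le4w$, $|s_p|\le\pi/d$.
On that boundary the triangle inequality gives
\aln{
\tfrac12\sqrt{\bm s^T\I\bm s}\ge\arccos0.14-2\arccos\sqrt{0.9}>\frac\pi4 .\nonumber
}
The ellipse $\bm s^T\I\bm s\le\pi^2/4$ thus lies inside the rectangle and covers at most $\pi/4$ of its area.
It follows that $\sqrt{\det\I}\ge\pi\sqrt K/4$.

Next, let $V$ be the covariance matrix before the loss, with mirror block $V_m$, light block $V_l$ and off-diagonal block $C$.
After the loss, the mirror block of the inverse covariance matrix is $\Sigma^{-1}$, where
\aln{
\Sigma=V_m-C\,(V_l+r/2)^{-1}C^T .
}
The measurement commutes with displacements of the mirror, so the average of $\I$ over outcomes is at most $\Sigma^{-1}$.
Since $\sqrt{\det}$ is monotone and concave on positive $2\times2$ matrices,
\aln{
\frac\pi4P\sqrt K\le(\det\Sigma)^{-1/2}.
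\label{eq:Sigma}
}
Let $\omega=\omega_m\oplus\omega_l$ be the symplectic form.
From $V\ge0$, $V+i\omega/2\ge0$ and $r\le1$, we have $V+ir\omega/2\ge0$.
Add the positive matrix $r(1-i\omega_l)/2$ to the light block and take the Schur complement.
This gives $\Sigma+ir\omega_m/2\ge0$, hence $\det\Sigma\ge r^2/4$, and Eq.\,(\ref{eq:bound}) follows.

The exponent of $N$ in Eq.\,(\ref{eq:main}) is therefore optimal too.
Any counting scheme on a Gaussian state with $N\ge1$ photons on average and mean fidelity 0.99 retains a mean fidelity of 0.98 under a loss $\epsilon=0.01/N$.
Then $P\ge0.8$, and Eq.\,(\ref{eq:bound}) gives $K=O(N^2)$.

Squeezing is essential for pulses of the form (\ref{eq:U}).
If the Wigner function is read as a probability distribution, $\Sigma$ is the covariance of the mirror conditioned on both quadratures of all detected modes.
For a pulse with $S=1$, conditioning on the detected $Y$ divides $\det\Sigma$ and $\Sigma_{qq}$ by $1+a$, where $a=2\eta\mu^2\Sigma_{qq}$.
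Conditioning on the detected $X$ leaves a momentum kick of variance $\epsilon\mu^2/2$.
Altogether,
\aln{
\det\Sigma\ \to\ \frac{\det\Sigma+ar/4}{1+a}.
}
Gaussian unitaries and force noise between the pulses do not lower $\det\Sigma$.
It starts at or above $1/4$, so it stays at or above $r/4$, and Eq.\,(\ref{eq:Sigma}) gives $P\sqrt K\le8/(\pi\sqrt r)$.
Unsqueezed probes are thus limited to $K=O(1/\epsilon)$ at fixed $P$, whatever the detector.
This applies to the scheme of Ref.~\cite{Yung} with any fixed number of rounds.

\vspace{1mm}
{\it Experimental feasibility}.---
\begin{table}[b]
\caption{Parameters of the example. The first four are those of Ref.~\cite{Iso}, where $\kappa/2\pi=0.1$ MHz.}
\label{tab:parameters}
\centering
\begin{tabular}{lr}
\toprule
Mirror mass & $m=1$ mg\\
Reference frequency & $\Omega/2\pi=80$ Hz\\
Cavity length, wavelength & 3 mm, 1064 nm\\
Optomechanical coupling & $g/2\pi=43$ Hz\\
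Cavity linewidth & $\kappa/2\pi=5$ MHz\\
Homodyne power, efficiency & 10 mW, $\eta_0=0.9$\\
Pump photons in the pulse & $N_p=8.5\times10^6$\\
Squeezing & $S=4$ (6 dB)\\
Optical loss & $\epsilon=0.01$\\
Inverse heating rate & $t_{\rm coh}=100$ s\\
\bottomrule
\end{tabular}
\end{table}
At losses of order 1\% the asymptotic guarantee is of no practical use, and we turn to a single pulse.
The parameters are listed in Table \ref{tab:parameters}.
Here $\Omega$ only fixes the unit of length, 0.458 fm.
No optical spring is applied, and a 1 Hz pendulum is a free mass on our time scale.
For comparison, the wells of Ref.~\cite{Iso} have frequency $\Omega\sqrt{2(n/n_c-1)}$.
The values quoted there, $d\simeq103$ and $n/n_c-1=2\times10^{-3}$, correspond to $w^2\simeq7.9$ and $K\simeq84$.

We describe mechanical noise by $\dot\rho=-[q,[q,\rho]]/t_{\rm coh}$, which adds one phonon of frequency $\Omega$ per $t_{\rm coh}$.
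Coherence over a distance $d$ then decays at the rate $d^2/t_{\rm coh}$.

The initial state is prepared by continuous homodyne detection of the dark port \cite{ME}, with feedback holding the conditional mean at the origin.
The back action gives a momentum diffusion $D_0=(4g/\kappa)^2\Phi=6.3\times10^7$ s$^{-1}$, which far exceeds the mechanical one.
The conditional covariances obey
\aln{
\dot V_{qq}&=2\Omega V_{qp}-4\eta_0D_0V_{qq}^2,\nonumber\\
\dot V_{qp}&=\Omega V_{pp}-4\eta_0D_0V_{qq}V_{qp},\nonumber\\
\dot V_{pp}&=D_0-4\eta_0D_0V_{qp}^2 .
}
They relax at a rate of order $\sqrt{D_0\Omega}=1.8\times10^5$ s$^{-1}\ll\kappa$ to a state with determinant $1/4\eta_0$ and $V_{pp}=\eta_0^{-1/4}\sqrt{D_0/\Omega}\simeq365$, whatever the initial temperature.
We then switch off the light and let the packet expand, as in Ref.~\cite{RomeroIsart}.
Its width $\sigma\simeq\Omega t\sqrt{V_{pp}}$ reaches 50 at $t=5.2$ ms.
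The determinant of its covariance matrix is then
\aln{
\mathcal D\simeq\frac1{4\eta_0}+\frac{2\sigma^2t}{3t_{\rm coh}}=0.364 .
\label{eq:D}
}
Finally we apply a counting pulse of 1 $\mu$s with $\bar\nu=\mu^2\sigma^2/2=25$.
It is much longer than $1/\kappa$ and much shorter than both $t$ and $w^2/\Omega$, and $4g\sigma/\kappa\simeq2\times10^{-3}$.
Equation (\ref{eq:U}) therefore applies.

The outcome can be found in closed form.
For a centered Gaussian Wigner function with principal variances $V_1$ and $V_2$ before the loss, the generating function of the counts is $\prod_i[1+\eta(1-\zeta)(V_i-\frac12)]^{-1/2}$.
The coefficient of $\zeta^k$ is
\aln{
Q_k(V_1,V_2)=\sqrt{(1-t_1)(1-t_2)}\sum_{l=0}^kc_lc_{k-l}\,t_1^{k-l}t_2^l,\nonumber
}
where $c_l=\binom{2l}l4^{-l}$ and $t_i=(V_i-\frac12)/(V_i+\frac12+r)$.
Weighting the distribution of $q$ by $e^{-b\nu}$ divides its variance by $1+2b\bar\nu$.
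The probability $P_k$ of a count $k$ and the conditional moments of $q^2$ thus follow from
\aln{
P_k\langle e^{-b\nu}\rangle_k=\frac{Q_k\big(\frac1{2S}+\frac{2\bar\nu}{1+2b\bar\nu},\frac S2\big)}{\sqrt{1+2b\bar\nu}} .
\label{eq:moments}
}
The mean parity $\langle\Pi\rangle$ of the mirror is $\pi$ times its Wigner function at the origin.
Setting $q=p=0$ in the joint Wigner function leaves a Gaussian function of $X$ and $Y$, and we find
\aln{
P_k\langle\Pi\rangle_k=\frac{Q_k\big(\frac{S\mathcal D}{2(\mathcal D+\bar\nu S)},\frac1{2S}\big)}{2\sqrt{\mathcal D+\bar\nu S}} .
\label{eq:parity}
}

For these mixed states we use $d=2\langle q^2\rangle^{1/2}$ and $K=\langle q^2\rangle^2/{\rm Var}(q^2)$, which reduce to the earlier definitions for a large ideal cat.
The visibility $v=(-1)^k\langle\Pi\rangle$ is 1 for an ideal cat and 0 for a mixture of two separated branches.
Table \ref{tab:results} gives the values of the finite sums.
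In 28\% of the runs, $k\ge30$ and both $d$ and $K$ exceed the target of Ref.~\cite{Iso}.
The visibility falls with the count as $v\simeq e^{-0.029k}$.
Without squeezing ($S=1$, $\bar\nu=75$), the separation and size of the middle column would require $k=90$, with $v\simeq0.13$.

\begin{table}[t]
\caption{State of the mirror after a count $k$, from Eqs.\,(\ref{eq:moments}) and (\ref{eq:parity}).}
\label{tab:results}
\centering
\begin{tabular}{lccc}
\toprule
Count $k$ & 20 & 30 & 40\\
\midrule
Separation (fm) & 41 & 50 & 58\\
Size $K$ & 52 & 90 & 130\\
Visibility $v$ & 0.56 & 0.42 & 0.32\\
Probability of $k$ or more & 0.38 & 0.28 & 0.21\\
\bottomrule
\end{tabular}
\end{table}

At $k=30$, mechanical noise contributes $d^2t/3t_{\rm coh}\simeq(21\ {\rm s})/t_{\rm coh}$ to the decoherence exponent.
In the same noise model, the 1.13 s ramp of Ref.~\cite{Iso}, along which $d^2$ grows linearly, would give $(6\times10^3\ {\rm s})/t_{\rm coh}$ even without Eq.\,(\ref{eq:Gamma}).
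Our mechanical requirement is thus about 300 times weaker.
At fixed $\mathcal D$ and $\bar\nu$, the separation scales as $t_{\rm coh}^{1/3}$ and the other entries of Table \ref{tab:results} do not change.
With the value $t_{\rm coh}=1.13$ s of Ref.~\cite{Iso}, a count of 30 gives the same size and visibility at a separation of 11 fm.

\vspace{1mm}
{\it Conclusion}.---
We showed that a mirror between two cavities can be put into a spatial cat state by counting photons at the dark port.
With squeezed vacuum, the size grows as the square of the photon number and as the inverse square of the loss, without postselection.
Both exponents are optimal for measurements on Gaussian states.
The proofs use no special property of the mirror, so they also apply to optical cat states.

Several limitations remain.
The quadratic law needs squeezing that grows with $N$, and our constant $c$ lies far below the upper bound.
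That bound does not cover non-Gaussian inputs, nonlinear dynamics, or a drive adapted to earlier outcomes.
The separation is known in each run but varies between runs, and the two branches keep moving apart.
The example is also demanding.
Its heating rate and total loss are beyond present milligram experiments.
It assumes pure single-mode squeezing and a pump leakage to the counter of about $10^{-8}$ or less, and it neglects heating by optical absorption.
Finding short pulse trains that outperform one pulse at realistic loss is a natural next step.

\end{document}
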